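\documentclass{amsart}

\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{mathpazo}
\usepackage{enumerate}

\def\Acal{\mathcal{A}}
\def\Ccal{\mathcal{C}}
\def\Hcal{\mathcal{H}}
\def\Kcal{\mathcal{K}}
\def\Ncal{\mathcal{N}}
\def\Ocal{\mathcal{O}}
\def\Pcal{\mathcal{P}}
\def\B{\mathbb{B}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Complete minimal surfaces with a prescribed coordinate]
{Complete minimal surfaces with a prescribed coordinate: a fixed point proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
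We give a short proof of a theorem of Alarc\'on, Fern\'andez and L\'opez: every non constant harmonic function on an open Riemann surface is a coordinate of a complete conformal minimal immersion into $\R^3$, whose flux can be prescribed in the two other directions.

All the periods are closed at once by a fixed point argument, and completeness comes from one spiral in each annulus of a sequence chosen beforehand.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The coordinates of a conformal minimal immersion $X:\Ncal\to\R^3$ of an open Riemann surface are harmonic functions. One may ask which harmonic functions occur in this way when $X$ is complete. Jorge and Xavier \cite{jx} discovered that bounded non constant ones can occur, and Alarc\'on and Fern\'andez \cite{af} treated simply connected surfaces. The general answer is the main theorem of Alarc\'on, Fern\'andez and L\'opez \cite{afl}.

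\begin{quote}
{\bf Theorem I.} {\em Let $h$ be a non constant harmonic function on an open Riemann surface $\Ncal$, and let $p=(p_1,p_2,p_3):\Hcal_1(\Ncal,\Z)\to\R^3$ be a group morphism with $p_3(\gamma)=\im\int_\gamma\partial h$ for every $\gamma$.

Then $h$ is the third coordinate of a complete conformal minimal immersion $X:\Ncal\to\R^3$ with flux map $p_X=p$.}
\end{quote}
Here, as in \cite{afl}, $p_X(\gamma)=\im\int_\gamma\partial X$.

The original proof rests on the Approximation Lemma of Alarc\'on and L\'opez \cite{al} and on an induction on the Euler characteristic. It was extended to $\R^n$ in \cite{afl2}. Later treatments of minimal surfaces with prescribed coordinates use period dominating sprays and Oka theory; see \cite[Chapter 3]{book}, \cite{ci} and \cite[Section 2]{ala}. These arguments build a sequence of solutions on larger and larger domains. At each step the periods are disturbed by an approximation, and are then restored by showing that a period map has surjective differential. A separate construction carries the solution across each new handle.

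The proof below solves the period problem only once. We choose curves generating the homology of $\Ncal$ and, on each of them, write down a family of continuous multipliers that moves the periods approximately over a unit ball. We approximate all these families by a single family of holomorphic functions on $\Ncal$, which we also make large on a fixed sequence of spirals. Every member of the family gives a complete metric, and a fixed point theorem selects a member with the right periods. The only approximation needed is the linear one, for scalar functions. There is no differential of a period map, no implicit function theorem, no extension of immersions across handles, and no limit of immersions. Apart from elementary surface topology, we quote only the classical theorems of Bishop, Weierstrass and Schauder--Tychonoff, which are stated in Section \ref{sec:pre}.

The main application in \cite{afl} follows in a few more lines.

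\begin{quote}
{\bf Theorem II.} {\em Every group morphism $p:\Hcal_1(\Ncal,\Z)\to\R^3$ is the flux map of a complete conformal minimal immersion $\Ncal\to\R^3$ whose Gauss map omits two antipodal points.}
\end{quote}

Several ingredients are borrowed. Adjusting periods by a factor $e^u$ goes back to Gunning and Narasimhan \cite{gn} and to Kusunoki and Sainouchi \cite{ks}. Multiplying one form by $e^u$ and another by $e^{-u}$ is a variable L\'opez--Ros deformation \cite{lr}. It is used in this form in \cite{afl2}, whose Section 4 is the closest antecedent of our Lemma \ref{lem:main}. The labyrinth is the idea of Jorge and Xavier \cite{jx}; we replace its many walls by one spiral. Claim \ref{cl:curve} is an explicit version of the convex integration lemmas for multipliers on an arc, compare \cite[Section 2]{gauss}. Lemmas \ref{lem:top} and \ref{lem:approx} are standard: they are the canonical exhaustion of Ahlfors and Sario \cite{as}, and Carleman's approximation scheme with a parameter (see \cite{ffw}). Topological arguments have closed periods in other settings, for instance in \cite{mt} and \cite{leg}. Our contribution is the arrangement that lets one fixed point replace the recursive solution of the period problem.

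\section{Preliminaries}\label{sec:pre}

\begin{remark}
Throughout, $\Ncal$ is a connected open Riemann surface, and $\Ocal(\Ncal)$ is its space of holomorphic functions with the topology of uniform convergence on compact sets.
\end{remark}

A {\em compact region} is a compact connected subsurface of $\Ncal$ with smooth boundary. A subset of $\Ncal$ is {\em bounded} if its closure is compact, and a compact set $S$ is {\em Runge} if $\Ncal-S$ has no bounded components. We write $\Acal(S)$ for the space of continuous functions $S\to\C$ that are holomorphic in the interior $S^\circ$, with the maximum norm. We use the following three theorems.

\begin{itemize}
\item {\em Bishop} \cite{bishop}, see also \cite[Theorem 5]{ffw}. If $S$ is Runge, the restrictions of functions in $\Ocal(\Ncal)$ are dense in $\Acal(S)$.
\item {\em Weierstrass} \cite[Theorem 26.5]{forster}. There is a function in $\Ocal(\Ncal)$ whose zeros are any given closed discrete subset of $\Ncal$, with any given multiplicities.
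\item {\em Schauder--Tychonoff} \cite{ty}. A continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.
\end{itemize}

\begin{lemma}\label{lem:top}
There are compact regions $V_0,V_1,\ldots$ with $V_{n-1}\subset V_n^\circ$ and $\bigcup_nV_n=\Ncal$, and for each $n\geq1$ a finite, possibly empty, family $\Ccal_n$ of oriented smooth Jordan curves in $V_n^\circ-V_{n-1}$, any two meeting in at most one point, such that
\begin{enumerate}[$(a)$]
\item $V_{n-1}\cup\Gamma_n$ is Runge, where $\Gamma_n$ is the union of the curves in $\Ccal_n$, and
\item $\Ccal:=\bigcup_n\Ccal_n$ generates $\Hcal_1(\Ncal,\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any compact set lies in the interior of a compact region, which becomes Runge when we add the bounded components of its complement. If a remaining component has two boundary circles, add to the region a thin band joining them inside that component. The component stays connected and unbounded, and loses one boundary circle. We can therefore choose the exhaustion so that $V_0$ is a disc and every component of $\Ncal-V_n$ is unbounded and has a single boundary circle.

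Each component $Q$ of $V_n-V_{n-1}^\circ$ is then a sphere with handles and holes, having exactly one boundary circle $c$ in $\partial V_{n-1}$ and at least one in $\partial V_n$. Put in $\Ccal_n$ the usual pair of curves on each handle of $Q$, and a curve parallel to each circle of $Q\cap\partial V_n$ except one. Every component of $Q-(c\cup\Gamma_n)$ contains a circle of $\partial V_n$. As $V_n$ is Runge, this gives $(a)$. The chosen curves and $c$ generate $\Hcal_1(Q,\Z)$, and $Q\cap V_{n-1}=c$ is connected. By the Mayer--Vietoris sequence, $\Ccal_n$ and $\Hcal_1(V_{n-1},\Z)$ generate $\Hcal_1(V_n,\Z)$, which gives $(b)$.
\end{proof}

We keep $V_n$, $\Ccal_n$ and $\Gamma_n$ fixed from now on.

\begin{lemma}\label{lem:approx}
Let $Z$ be a compact metric space. For each $n\geq1$, let $S_n\subset V_n-V_{n-1}$ be a compact set with $V_{n-1}\cup S_n$ Runge, let $f_n:Z\to\Acal(S_n)$ be continuous, and let $\epsilon_n>0$.

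Then there is a continuous map $u:Z\to\Ocal(\Ncal)$ such that $|u(z)-f_n(z)|<\epsilon_n$ on $S_n$ for all $z$ and $n$.
\end{lemma}

\begin{proof}
Bishop's theorem holds with a parameter. Indeed, let $S$ be Runge, $F:Z\to\Acal(S)$ continuous, and $\delta>0$. Finitely many open sets of the form $\{z:\max_S|F(z)-g_k|<\delta\}$, with $g_k\in\Ocal(\Ncal)$, cover $Z$. If $\{\chi_k\}$ is a subordinate partition of unity, then $\sum_k\chi_k(z)g_k$ is within $\delta$ of $F(z)$ on $S$.

Choose $\delta_n>0$ with $\sum_{k\geq n}\delta_k<\epsilon_n$ for all $n$. Starting from $u_0=0$, the previous paragraph gives continuous maps $u_n:Z\to\Ocal(\Ncal)$ that are within $\delta_n$ of $u_{n-1}$ on $V_{n-1}$ and of $f_n$ on $S_n$. They converge uniformly on each $Z\times V_m$, and the limit is the required map.
\end{proof}

\subsection{Minimal surfaces}\label{sec:wei}

We recall the Weierstrass representation \cite{oss}. Let $\Phi=(\phi_1,\phi_2,\phi_3)$ be holomorphic $1$-forms on $\Ncal$ with no common zeros, with purely imaginary periods, and with $\sum_j\phi_j^2=0$. Then $X=2\re\int\Phi$, defined up to a translation, is a conformal minimal immersion with
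\[
\partial X=\Phi,\qquad ds_X^2=2\sum_j|\phi_j|^2,\qquad p_X(\gamma)=\im\int_\gamma\Phi .
\]
The stereographic projection of its Gauss map is $\phi_3/(\phi_1-i\phi_2)$. The immersion is complete if every divergent path has infinite length. Paths are understood to be piecewise smooth.

\section{The Period and Completeness Lemma}

The whole construction is contained in the next statement.

\begin{lemma}\label{lem:main}
Let $\alpha,\beta$ be holomorphic $1$-forms on $\Ncal$, neither identically zero, and let $q:\Hcal_1(\Ncal,\Z)\to\C^2$ be a group morphism.

Then there is $u\in\Ocal(\Ncal)$ such that
\begin{enumerate}[$(i)$]
\item $\int_\gamma(e^u\alpha,e^{-u}\beta)=q(\gamma)$ for all $\gamma\in\Hcal_1(\Ncal,\Z)$, and
\item every divergent path has infinite length for the line element
\[
\sigma_u:=|e^u\alpha|+|e^{-u}\beta|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\B$ be the closed unit ball of $\C^2$. For $\gamma\in\Ccal$ and a continuous function $f$ on $\gamma$, write
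\[
\Pcal_\gamma(f)=\int_\gamma(e^f\alpha,e^{-f}\beta)\in\C^2 .
\]
We first prove two claims, one on an annulus and one on a curve.

\begin{claim}\label{cl:spiral}
Let $A\subset\Ncal$ be a smooth compact annulus containing no zeros of $\alpha$ or $\beta$. There are a closed disc $\Kcal\subset A$ and a constant $M$ with the following property. If $u\in\Ocal(\Ncal)$ and $\re u\geq M$ on $\Kcal$, then every path in $A$ joining its two boundary circles has $\sigma_u$-length at least $1$.
\end{claim}

\begin{proof}
Take smooth coordinates $(t,\theta)\in[0,1]\times\R/2\pi\Z$ on $A$. For every $u$ we have $\sigma_u\geq2(|\alpha||\beta|)^{1/2}$, and the right side is a positive line element on $A$. Hence there is $m>0$, independent of $u$, with $|d\theta|\leq m\,\sigma_u$ on $A$. Define
\[
\psi=(m+3\pi)t-\theta:A\to\R/2\pi\Z,\qquad \Kcal=\psi^{-1}([0,\pi]).
\]
The spiral $\Kcal$ is a closed disc, since it is a rectangle in the coordinates $(t,\psi)$. Choose $M$ so that $|d\psi|\leq e^M|\alpha|$ on $A$. If $\re u\geq M$ on $\Kcal$, then $|d\psi|\leq\sigma_u$ on $\Kcal$.

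Along a path from $t=0$ to $t=1$ we have $\int d\theta+\int d\psi=m+3\pi$. If $\int d\theta\geq m$, the path has length at least $1$. Otherwise a real lift of $\psi$ increases by more than $3\pi$, so it runs through a whole interval $[2k\pi,(2k+1)\pi]$ with $k\in\Z$. Thus some subarc lies in $\Kcal$ and has $\int d\psi=\pi$, and its length is at least $\pi$.
\end{proof}

\begin{claim}\label{cl:curve}
Let $\gamma\in\Ccal$ and let $I\subset\gamma$ be an open arc. There are continuous functions $f_{\gamma,\zeta}:\gamma\to\C$, vanishing outside $I$ and depending continuously on $\zeta\in\B$ in the maximum norm, such that
\[
|\Pcal_\gamma(f_{\gamma,\zeta})-q(\gamma)-\zeta|\leq 1/2\qquad\text{for all }\zeta\in\B.
\]
\end{claim}

\begin{proof}
For $\delta>0$, take an odd continuous function $s:\R\to\R$ supported in $[-\delta,\delta]$ with $\int|s|=1$. For $x\in\C$ put
\[
w_x=x\,|s|+2i\,|x|\,s .
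\]
Then $\int w_x=x$ and $\int|w_x|\leq3|x|$. Moreover $|\re w_x|\leq|x||s|\leq|\im w_x|$, so $1+w_x$ avoids $(-\infty,0]$ and $|1+w_x|\geq1/\sqrt2$. The principal logarithm
\[
\ell_x=\Log(1+w_x)
\]
is therefore a continuous function supported in $[-\delta,\delta]$, it depends continuously on $x$, and $|e^{-\ell_x}|\leq\sqrt2$. Consequently, for any function $a$ continuous near $0$,
\begin{equation}\label{eq:delta}
\int(e^{\ell_x}-1)\,a=\int w_x\,a\longrightarrow x\,a(0)
\qquad\text{and}\qquad
\int(e^{-\ell_x}-1)\,a\longrightarrow0
\end{equation}
as $\delta\to0$, uniformly for $x$ in bounded sets.

Let $\tau$ be a positively oriented regular parameter on $I$, and write $\alpha=a\,d\tau$ and $\beta=b\,d\tau$ along $I$. The zeros of $\alpha$ and $\beta$ are isolated, so there are $\tau_1\neq\tau_2$ with $a(\tau_1)\neq0$ and $b(\tau_2)\neq0$. Define $x,y\in\C$, as affine functions of $\zeta$, by
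\[
\big(x\,a(\tau_1),\,y\,b(\tau_2)\big)=q(\gamma)+\zeta-\Pcal_\gamma(0),
\]
and set
\[
f_{\gamma,\zeta}(\tau)=\ell_x(\tau-\tau_1)-\ell_y(\tau-\tau_2)\ \text{ on }I,\qquad f_{\gamma,\zeta}=0\ \text{ on }\gamma-I.
\]
For small $\delta$ the two terms have disjoint compact supports in $I$. By \eqref{eq:delta}, the difference $\Pcal_\gamma(f_{\gamma,\zeta})-\Pcal_\gamma(0)$ tends to $(x\,a(\tau_1),y\,b(\tau_2))$ as $\delta\to0$, uniformly in $\zeta\in\B$. Any sufficiently small $\delta$ proves the claim.
\end{proof}

We now assemble these data. For $n\geq1$, take disjoint collars of the circles of $\partial V_n$ inside $V_n-(V_{n-1}\cup\Gamma_n)$. In the interior of each collar choose a compact annulus, parallel to the circle, that contains no zeros of $\alpha$ or $\beta$. Any path that starts in $V_{n-1}$ and leaves $V_n$ crosses one of these annuli from side to side. Let $\Kcal_n$ be the union of the discs that Claim \ref{cl:spiral} provides in them, let $M_n$ be the largest of the constants, and put $S_n=\Gamma_n\cup\Kcal_n$. Removing finitely many disjoint closed discs from a domain does not disconnect it, so $V_{n-1}\cup S_n$ is Runge by Lemma \ref{lem:top}$(a)$.

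For each $\gamma\in\Ccal$, apply Claim \ref{cl:curve} with an arc $I$ that meets no other curve of $\Ccal$. Let
\[
Z=\prod_{\gamma\in\Ccal}\B ,
\]
with the product topology. This is a compact, convex and metrizable subset of the locally convex space $(\C^2)^{\Ccal}$; it is a point if $\Ccal$ is empty. For $z=(z_\gamma)\in Z$ define
\[
f_n(z)=f_{\gamma,z_\gamma}\ \text{ on each }\gamma\in\Ccal_n,\qquad f_n(z)=M_n+1\ \text{ on }\Kcal_n .
\]
The definitions agree where two curves meet, since both functions vanish there. Thus $f_n:Z\to\Acal(S_n)$ is a continuous map. It is bounded and $\Ccal_n$ is finite, so there is $\epsilon_n\in(0,1)$ such that changing any $f_n(z)$ by less than $\epsilon_n$ changes each $\Pcal_\gamma(f_n(z))$, $\gamma\in\Ccal_n$, by at most $1/2$.

Lemma \ref{lem:approx} now gives a continuous map $u:Z\to\Ocal(\Ncal)$ such that, for every $z\in Z$,
\begin{align}
&|\Pcal_\gamma(u(z))-q(\gamma)-z_\gamma|\leq1 &&\text{for all }\gamma\in\Ccal,\label{eq:per}\\
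&\re u(z)\geq M_n\ \text{ on }\Kcal_n &&\text{for all }n\geq1.\label{eq:big}
\end{align}
By \eqref{eq:per}, the formula
\[
T(z)_\gamma=z_\gamma+q(\gamma)-\Pcal_\gamma(u(z))
\]
defines a map $T:Z\to Z$. It is continuous because each of its coordinates is. By the Schauder--Tychonoff theorem it has a fixed point $z^*$. The function $u(z^*)$ satisfies $\Pcal_\gamma(u(z^*))=q(\gamma)$ for all $\gamma\in\Ccal$, and $(i)$ follows from Lemma \ref{lem:top}$(b)$.

Finally, for every large $n$ a divergent path crosses one of the annuli chosen in $V_n-V_{n-1}$. These annuli are pairwise disjoint, and by \eqref{eq:big} and Claim \ref{cl:spiral} each crossing has $\sigma_{u(z^*)}$-length at least $1$. This proves $(ii)$.
\end{proof}

\section{Main Results}

It remains to read Lemma \ref{lem:main} through the Weierstrass representation. We begin with Theorem I.

\begin{theorem}\label{th:harmonic}
Let $h:\Ncal\to\R$ be harmonic and non constant, and let $p:\Hcal_1(\Ncal,\Z)\to\R^3$ be a group morphism with $p_3(\gamma)=\im\int_\gamma\partial h$ for every $\gamma$.

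Then there is a complete conformal minimal immersion $X:\Ncal\to\R^3$ with $X_3=h$ and $p_X=p$.
\end{theorem}

\begin{proof}
The holomorphic $1$-form $\phi_3=\partial h$ is not identically zero. Since $2\re\phi_3=dh$, its periods are $ip_3$. By the Weierstrass theorem there is $g\in\Ocal(\Ncal)$ with the same zeros as $\phi_3$, counting multiplicities. Then $\alpha=g\phi_3$ and $\beta=\phi_3/g$ are holomorphic, $\alpha\beta=\phi_3^2$, and $\beta$ has no zeros.

Let $u$ be given by Lemma \ref{lem:main} for $q=(p_2-ip_1,\,p_2+ip_1)$, and put
\[
\phi_1=\frac12\big(e^{-u}\beta-e^u\alpha\big),\qquad
\phi_2=\frac i2\big(e^{-u}\beta+e^u\alpha\big).
\]
Then $\phi_1^2+\phi_2^2=-\alpha\beta=-\phi_3^2$. By $(i)$, the periods of $\Phi=(\phi_1,\phi_2,\phi_3)$ are $ip$. Moreover,
\[
2\sum_j|\phi_j|^2=|e^u\alpha|^2+|e^{-u}\beta|^2+2|\alpha||\beta|=\sigma_u^2 ,
\]
which vanishes nowhere because $\beta$ has no zeros. Hence, for any $P_0\in\Ncal$,
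\[
X=(0,0,h(P_0))+2\re\int_{P_0}\Phi
\]
is a conformal minimal immersion with $X_3=h$ and $p_X=p$. Its line element is $\sigma_u$, so it is complete by $(ii)$.
\end{proof}

The same lemma supplies the harmonic function needed for Theorem II.

\begin{theorem}\label{th:gauss}
For every group morphism $p:\Hcal_1(\Ncal,\Z)\to\R^3$ there is a complete conformal minimal immersion $X:\Ncal\to\R^3$ with $p_X=p$ whose meromorphic Gauss map omits $0$ and $\infty$.
\end{theorem}

\begin{proof}
Take a non constant $F\in\Ocal(\Ncal)$, which exists by Bishop's theorem. Dividing $dF$ by a holomorphic function with the same zeros gives a holomorphic $1$-form $\omega$ without zeros. Lemma \ref{lem:main}, with $\alpha=\beta=\omega$ and $q=(ip_3,0)$, gives $v\in\Ocal(\Ncal)$ such that $e^v\omega$ has periods $ip_3$. Then $h=2\re\int e^v\omega$ is a well defined harmonic function, and $\partial h=e^v\omega$ has no zeros.

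Apply Theorem \ref{th:harmonic} to $h$ and $p$. In the notation of its proof, the Gauss map of $X$ is $\phi_3/(\phi_1-i\phi_2)=e^ug$. This function is holomorphic, and it has no zeros because $g$ has none.
\end{proof}

\begin{thebibliography}{99}

\bibitem{as} L.~V. Ahlfors and L. Sario, {\em Riemann surfaces}, Princeton University Press, 1960.

\bibitem{af} A. Alarc\'on and I. Fern\'andez, {\em Complete minimal surfaces in $\R^3$ with a prescribed coordinate function}, arXiv:0808.2363.

\bibitem{afl} A. Alarc\'on, I. Fern\'andez and F.~J. L\'opez, {\em Complete minimal surfaces and harmonic functions}, Comment. Math. Helv. {\bf 87} (2012), 891--904.

\bibitem{afl2} A. Alarc\'on, I. Fern\'andez and F.~J. L\'opez, {\em Harmonic mappings and conformal minimal immersions of Riemann surfaces into $\R^N$}, Calc. Var. Partial Differential Equations {\bf 47} (2013), 227--242.

\bibitem{gauss} A. Alarc\'on, F. Forstneri\v c and F.~J. L\'opez, {\em Every meromorphic function is the Gauss map of a conformal minimal surface}, arXiv:1604.00514.

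\bibitem{book} A. Alarc\'on, F. Forstneri\v c and F.~J. L\'opez, {\em Minimal surfaces from a complex analytic viewpoint}, Springer Monographs in Mathematics, Springer, 2021.

\bibitem{ala} A. Alarc\'on and F. L\'arusson, {\em A strong parametric h-principle for complete minimal surfaces}, arXiv:2106.03495.

\bibitem{al} A. Alarc\'on and F.~J. L\'opez, {\em Minimal surfaces in $\R^3$ properly projecting into $\R^2$}, J. Differential Geom. {\bf 90} (2012), 351--381.

\bibitem{bishop} E. Bishop, {\em Subalgebras of functions on a Riemann surface}, Pacific J. Math. {\bf 8} (1958), 29--50.

\bibitem{ci} I. Castro-Infantes, {\em Interpolation by complete minimal surfaces whose Gauss map misses two points}, arXiv:1912.12429.

\bibitem{ffw} J.~E. Forn{\ae}ss, F. Forstneri\v c and E.~F. Wold, {\em Holomorphic approximation: the legacy of Weierstrass, Runge, Oka--Weil, and Mergelyan}, arXiv:1802.03924.

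\bibitem{forster} O. Forster, {\em Lectures on Riemann surfaces}, Graduate Texts in Mathematics 81, Springer, 1981.

\bibitem{leg} F. Forstneri\v c, {\em Mergelyan approximation theorem for holomorphic Legendrian curves}, arXiv:2001.04379.

\bibitem{gn} R.~C. Gunning and R. Narasimhan, {\em Immersion of open Riemann surfaces}, Math. Ann. {\bf 174} (1967), 103--108.

\bibitem{jx} L.~P. de M. Jorge and F. Xavier, {\em A complete minimal surface in $\R^3$ between two parallel planes}, Ann. of Math. (2) {\bf 112} (1980), 203--206.

\bibitem{ks} Y. Kusunoki and Y. Sainouchi, {\em Holomorphic differentials on open Riemann surfaces}, J. Math. Kyoto Univ. {\bf 11} (1971), 181--194.

\bibitem{lr} F.~J. L\'opez and A. Ros, {\em On embedded complete minimal surfaces of genus zero}, J. Differential Geom. {\bf 33} (1991), 293--300.

\bibitem{mt} L. Mazet and M. Traizet, {\em A quasi-periodic minimal surface}, arXiv:math/0609489.

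\bibitem{oss} R. Osserman, {\em A survey of minimal surfaces}, second edition, Dover, 1986.

\bibitem{ty} A. Tychonoff, {\em Ein Fixpunktsatz}, Math. Ann. {\bf 111} (1935), 767--776.

\end{thebibliography}

\end{document}
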